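\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[A Short Proof of the Jump Theorem for Baire Category]
{A Short Proof of the Jump Theorem\\ for the Baire Category Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\AA{{\mathcal A}}
\def\IN{{\mathbb{N}}}
\def\IQ{{\mathbb{Q}}}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\def\BCT{\mathsf{BCT}}
\def\CL{\mathsf{CL}}
\def\C{\mathsf{C}}
\def\leqSW{\mathrel{\leq_{\mathrm{sW}}}}
\def\equivSW{\mathrel{\equiv_{\mathrm{sW}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
The computational content of the Baire Category Theorem depends on whether closed sets are
described by negative or by positive information. Brattka, Hendtlass and Kreuzer proved that
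on every computable perfect Polish space the positive versions are the jumps of the negative
ones, up to strong Weihrauch equivalence, and that the positive discrete version is equivalent
to the cluster point problem of the natural numbers. We give a short proof of this theorem
directly from the definitions. Its core is a single search that selects at most one point from
each rational ball. This search replaces the characterization of the jump of closed choice on
which the original proof rests, and it also yields the harder half of that characterization.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

We are concerned with the following classical statement, in which $A^\circ$ denotes the
interior of a set $A$.

\begin{theorem}[Baire Category Theorem]
\label{thm:BCT}
If a non-empty complete metric space is the union of closed sets $A_0,A_1,A_2,\dots$,
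then $A_i^\circ\neq\emptyset$ for some $i\in\IN$.
\end{theorem}

Two computational tasks are attached to it. If no $A_i$ has interior points, one can ask for a
point that lies in none of the sets. If the sets cover the space, one can ask for an index $i$
with $A_i^\circ\neq\emptyset$. In both tasks a closed set can be given by balls that exhaust its
complement, or by a sequence that is dense in it. The resulting spaces of closed sets are written
$\AA_-(X)$ and $\AA_+(X)$, respectively. Following \cite{BHK18}, we arrive at four problems.

\begin{definition}[Baire Category Theorem]
Fix a computable Polish space $X$.
\begin{enumerate}
\item The problems $\BCT_0:\In\AA_-(X)^\IN\mto X$ and $\BCT_2:\In\AA_+(X)^\IN\mto X$ accept the
      sequences $(A_i)_i$ with $A_i^\circ=\emptyset$ for all $i$. The solutions are the points of
      $X\setminus\bigcup_{i}A_i$.
\item The problems $\BCT_1:\In\AA_-(X)^\IN\mto\IN$ and $\BCT_3:\In\AA_+(X)^\IN\mto\IN$ accept the
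      sequences $(A_i)_i$ with $\bigcup_{i}A_i=X$. The solutions are the numbers $i$ with
      $A_i^\circ\neq\emptyset$.
\end{enumerate}
\end{definition}

The {\em cluster point problem} $\CL_\IN:\In\IN^\IN\mto\IN$ asks for a number that occurs
infinitely often in a given sequence, provided that there is one.
Brattka, Hendtlass and Kreuzer related these five problems by means of the jump $f\mapsto f'$
\cite[Theorem~4.3]{BHK18}.

\begin{theorem}[Jumps]
\label{thm:jumps}
If $X$ is a computable perfect Polish space, then
\[\BCT_0'\equivSW\BCT_2\quad\mbox{and}\quad\BCT_1'\equivSW\BCT_3\equivSW\CL_\IN.\]
\end{theorem}

The aim of this note is a simpler proof of Theorem~\ref{thm:jumps}. Let us first describe the
original one, which is the only earlier proof known to us. It passes through a third representation
of closed sets, as sets of cluster points of sequences. That this representation is equivalent to
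the jump of negative information comes from the theorem of Brattka, Gherardi and Marcone that the
jump of closed choice is the cluster point problem \cite[Theorem~9.4]{BGM12}. The main work is done
there: an auxiliary doubly indexed family of points is built by recursion
\cite[Lemma~9.3]{BGM12}, and a further algorithm selects from this family.
That algorithm then has to be modified to cover the empty set \cite[Proposition~3.6]{BHK18}.
The proof also uses the limit computable translation of positive into negative information
\cite[Proposition~4.2]{BG09}, a strong form of the equivalence of $\BCT_1$ with choice on $\IN$
\cite[Theorem~5.2]{BG11}, and the monotonicity of the jump.

The proof below quotes no result other than Theorem~\ref{thm:BCT}. Its main step is
Lemma~\ref{lem:selection}. The $k$--th rational ball receives at most one point, and this point has
to respect, up to an error of $2^{-k}$, the first $k+1$ entries of some approximation of the input
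with index at least $k$. Thus the number $k$ simultaneously names the ball, fixes the precision and
rules out early approximations. No auxiliary family is needed, the choices for different balls do
not interact, and the empty set is not a special case.

Several ideas are taken from earlier work. The plan of enlarging a closed set without enlarging its
interior, and the topological reason why this is possible in a perfect space, are those of
\cite[Lemma~4.1 and Proposition~4.2]{BHK18}. Placing points outside of the current guesses for the
complement of a closed set goes back to Le~Roux and Ziegler \cite[Proposition~3.9 and Lemma~3.10]{LZ08},
who considered Euclidean space, and to \cite{BGM12}; see \cite{GST23} for related descriptions of
compact sets. Lemma~\ref{lem:positive} is the translation from \cite{BG09} mentioned above.
Looking for an index together with a ball, as in Proposition~\ref{prop:cluster}, follows \cite{BG11}.
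Discarding early approximations and turning a $\Pi^0_2$ condition into an event that recurs
infinitely often are standard devices of computability theory. Our contribution is the selection
rule of Lemma~\ref{lem:selection} and the direct route to the theorem.

In Section~\ref{sec:preliminaries} we fix notation. Section~\ref{sec:closed} contains the selection
rule and the translations between positive and negative information.
Theorem~\ref{thm:jumps} is derived in Section~\ref{sec:jumps}.

\section{Preliminaries}
\label{sec:preliminaries}

Our definitions agree with those of \cite{BHK18}. For general background see \cite{BGP21}.

\subsection*{Computable Metric Spaces}

Throughout, $(X,d,\alpha)$ is a {\em computable metric space}: the sequence $\alpha:\IN\to X$ is
dense, and the reals $d(\alpha(i),\alpha(j))$ are computable uniformly in $i,j$. Points are named by
rapidly converging sequences of points $\alpha(j)$. The space is a {\em computable Polish space} if
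it is complete. It is {\em perfect} if it has no isolated points or, equivalently, if every
non-empty open set is infinite.

Let $(c_k,r_k)_k$ be a standard enumeration of the pairs $(\alpha(j),r)$ with $j\in\IN$ and
$r\in\IQ$. The $k$--th {\em rational ball} is
\[B_k:=\{x\in X:g_k(x)>0\},\quad\mbox{where}\quad g_k(x):=r_k-d(c_k,x).\]
These balls form a base of the topology, and $B_k\neq\emptyset$ if and only if $r_k>0$.
The functions $g_k$ are continuous and uniformly computable. Hence strict inequalities between
their values and rational numbers are semi-decidable.

\subsection*{Closed Sets}

A {\em negative name} of a closed set $A\In X$ is a sequence $p\in\IN^\IN$ with
$X\setminus A=\bigcup_nB_{p(n)}$. A {\em positive name} of $A$ is a name of a sequence in
$X\sqcup\{\infty\}$ whose terms in $X$ have closure $A$. Here $\infty$ is a recognizable dummy value.
To compute a positive name it therefore suffices to enumerate a possibly finite or empty set of
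points $\alpha(j)$ with closure $A$, writing $\infty$ whenever there is nothing else to write.
These two kinds of names define $\AA_-(X)$ and $\AA_+(X)$.

\subsection*{Reductions and Jumps}

For problems $f$ and $g$ we have $f\leqSW g$ ({\em strong Weihrauch reducibility}) if there are
computable partial maps $K,H$ on $\IN^\IN$ with the following property: $K$ turns each name of an
instance of $f$ into a name of an instance of $g$, and $H$ turns each name of a solution of the
latter into a name of a solution of the former. The map $H$ does not see the original instance.
We write $f\equivSW g$ if there are reductions in both directions.

The {\em jump} $f'$ has the same instances and solutions as $f$, but an instance is now named by a
sequence in $\IN^\IN$ that converges to one of its former names. Accordingly, a {\em limit name} of
a closed set $A$ is a sequence $(p_s)_s$ in $\IN^\IN$ that converges to a negative name $p$ of $A$.
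This means that for each $n$ we have $p_s(n)=p(n)$ for all large $s$. Since tuples converge
componentwise, an input of $\BCT_0'$ or $\BCT_1'$ is, up to a computable rearrangement of its
entries, a sequence of limit names, one for each $A_i$.

\section{Translations between Names of Closed Sets}
\label{sec:closed}

We begin with the easy direction.

\begin{lemma}[Positive names to limit names]
\label{lem:positive}
From a positive name of a closed set $A\In X$ one can compute a limit name of $A$.
\end{lemma}
\begin{proof}
Let $(x_n)_n$ be the given sequence and fix $e$ with $r_e=0$. Put $p_s(k):=e$ if a search for an
$n$ with $x_n\in B_k$ succeeds within $s$ steps, and $p_s(k):=k$ otherwise. The limit $p(k)$ is $e$
if $B_k$ meets $A$, and it is $k$ otherwise. Hence $\bigcup_kB_{p(k)}=X\setminus A$.
\end{proof}

The other direction rests on the following selection rule.

\begin{lemma}[One point per ball]
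\label{lem:selection}
From a limit name of a closed set $A\In X$ one can compute a partial sequence $(y_k)_k$ of points
of the form $\alpha(j)$ such that:
\begin{enumerate}
\item If $B_k$ meets $A$, then $y_k$ is defined and lies in $B_k$.
\item Every $x\notin A$ has an open neighborhood that contains $y_k$ for only finitely many $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(p_s)_s$ be the given name and $p$ its limit. For each $k$ search for a number $s\geq k$ and a
point $y=\alpha(j)$ with
\begin{equation}
\label{eq:search}
y\in B_k\quad\mbox{and}\quad g_{p_s(n)}(y)<2^{-k}\ \mbox{ for all $n\leq k$.}\tag{$*$}
\end{equation}
This condition is semi-decidable. Let $y_k$ be the first point found. If the search never ends,
then $y_k$ is undefined.

(1) Choose $s\geq k$ with $p_s(n)=p(n)$ for all $n\leq k$. For this $s$, condition \eqref{eq:search}
defines an open subset of $X$. It contains $A\cap B_k$, since $g_{p(n)}\leq0$ on $A$ for every $n$.
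So if $A\cap B_k\neq\emptyset$, then it contains some $\alpha(j)$, and the search ends.

(2) Since $x\notin A$, there is an $n$ with $g_{p(n)}(x)>0$. Choose $m\geq n$ so large that
$g_{p(n)}(x)>2^{-m}$ and $p_s(n)=p(n)$ for all $s\geq m$. If $k\geq m$ and $y_k$ is defined, then
\eqref{eq:search} holds for $y_k$ with some $s\geq k\geq m$, and so $g_{p(n)}(y_k)<2^{-k}\leq2^{-m}$.
Hence the open neighborhood $\{y\in X:g_{p(n)}(y)>2^{-m}\}$ of $x$ contains no $y_k$ with $k\geq m$.
\end{proof}

Some of the points $y_k$ may lie outside of $A$, but in a perfect space they are too sparse to
create new interior points.

\begin{proposition}[Limit names to positive names]
\label{prop:envelope}
Let $X$ be perfect. From a limit name of a closed set $A\In X$ one can compute a positive name of a
closed set $E\supseteq A$ with $E^\circ=A^\circ$.
\end{proposition}
\begin{proof}
Let $E$ be the closure of the set of points $y_k$ from Lemma~\ref{lem:selection}. Running all
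searches in parallel enumerates these points and thus gives a positive name of $E$.
By (1) we have $A\In E$. If there were a point $x\in E^\circ\setminus A$, then by (2) it would have
an open neighborhood $U\In E$ containing only finitely many of the points $y_k$. These points are
dense in $U$, so $U$ would be finite, which is impossible in a perfect space.
Hence $E^\circ\In A\In E$, and $E^\circ=A^\circ$ follows.
\end{proof}

\section{Jumps and Cluster Points}
\label{sec:jumps}

The two translations immediately give the equivalences that involve jumps.

\begin{proposition}[Positive information and jumps]
\label{prop:jumps}
If $X$ is a computable perfect Polish space, then $\BCT_0'\equivSW\BCT_2$ and $\BCT_1'\equivSW\BCT_3$.
\end{proposition}
\begin{proof}
In all four reductions $H$ is the identity. Applying Lemma~\ref{lem:positive} to each set $A_i$
gives $\BCT_2\leqSW\BCT_0'$ and $\BCT_3\leqSW\BCT_1'$.

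Conversely, given limit names of sets $A_i$, use Proposition~\ref{prop:envelope} to compute positive
names of sets $E_i\supseteq A_i$ with $E_i^\circ=A_i^\circ$. If all $A_i$ have empty interior, then
so do all $E_i$, and a point outside of $\bigcup_iE_i$ is outside of $\bigcup_iA_i$.
Thus $\BCT_0'\leqSW\BCT_2$. If the $A_i$ cover $X$, then so do the $E_i$, and $E_i^\circ\neq\emptyset$
implies $A_i^\circ\neq\emptyset$. Thus $\BCT_1'\leqSW\BCT_3$.
\end{proof}

It remains to compare $\BCT_3$ with $\CL_\IN$. We do this directly, without using choice problems
or jumps.

\begin{proposition}[Cluster points]
\label{prop:cluster}
If $X$ is a computable perfect Polish space, then $\BCT_3\equivSW\CL_\IN$.
\end{proposition}
\begin{proof}
We first show $\CL_\IN\leqSW\BCT_3$. Given an instance $(n_s)_s$ of $\CL_\IN$, we can compute
positive names of the sets
\[A_i:=\overline{\{\alpha(j):(\exists s\geq j)\;n_s=i\}}.\]
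If $i$ occurs infinitely often in $(n_s)_s$, then $A_i=X$. Otherwise $A_i$ is finite, and so
$A_i^\circ=\emptyset$ because $X$ is perfect. Hence $(A_i)_i$ is an instance of $\BCT_3$ with the
same solutions as $(n_s)_s$.

For $\BCT_3\leqSW\CL_\IN$, let $(A_i)_i$ cover $X$, and let $(x_{i,n})_n$ be the sequence given by
the positive name of $A_i$. Call a triple $(i,k,m)$ {\em good} if $r_k>0$ and every $j\leq m$ satisfies
\[g_k(\alpha(j))<2^{-m}\quad\mbox{or}\quad
  (\exists n)\;\bigl(x_{i,n}\in X\mbox{ and }d(\alpha(j),x_{i,n})<2^{-m}\bigr).\]
This is semi-decidable from the input. Fix $i$ and $k$ with $r_k>0$. If $B_k\In A_i$, then each
$\alpha(j)$ lies outside of $B_k$ or in $A_i$, so $(i,k,m)$ is good for every $m$.
If $B_k\not\In A_i$, then the open set $B_k\setminus A_i$ contains some $\alpha(j)$. For this $j$
both alternatives fail once $m$ is large, so $(i,k,m)$ is good for only finitely many $m$.

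By Theorem~\ref{thm:BCT} some $A_i$ contains a non-empty rational ball, so there are infinitely many
good triples. Enumerate them without repetition and write the Cantor pair $\langle i,k\rangle$ for
each triple $(i,k,m)$. A number $\langle i,k\rangle$ occurs infinitely often in the resulting
sequence if and only if $\emptyset\neq B_k\In A_i$. So this sequence is an instance of $\CL_\IN$,
and the map $\langle i,k\rangle\mapsto i$ sends its solutions to solutions of $\BCT_3$.
\end{proof}

Propositions~\ref{prop:jumps} and \ref{prop:cluster} together prove Theorem~\ref{thm:jumps}.

\section{Conclusion}

Perfectness was used twice, in Proposition~\ref{prop:envelope} and in the reduction
$\CL_\IN\leqSW\BCT_3$, each time to see that a finite set has empty interior. The theorem fails
without it \cite[Proposition~4.4]{BHK18}. Completeness was needed only to guarantee that solutions
exist.

Lemma~\ref{lem:selection} uses neither hypothesis. It therefore also gives a short proof of the
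harder direction of \cite[Theorem~9.4]{BGM12}, which the original proof of Theorem~\ref{thm:jumps}
took as its starting point. Here $\C_X$ is the problem of finding a point in a non-empty closed set
given by a negative name, and $\CL_X$ is the problem of finding a cluster point of a sequence in $X$
that has one.

\begin{corollary}[Jump of closed choice]
$\C_X'\leqSW\CL_X$ for every computable metric space $X$.
\end{corollary}
\begin{proof}
Given a limit name of $A\neq\emptyset$, list the points $y_k$ of Lemma~\ref{lem:selection} in the
order in which they are found, once for each $k$. If $U$ is a neighborhood of a point $x\in A$, then
$x\in B_k\In U$ for infinitely many $k$, and $y_k\in U$ for all these $k$ by (1). So the list is
infinite and every point of $A$ is a cluster point of it. By (2) it has no other cluster points.
\end{proof}

\end{document}
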